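\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\cF{\mathcal F}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm{p}}{\longrightarrow}}
\newcommand\dto{\overset{\mathrm{d}}{\longrightarrow}}

\title[Limit theorems for rank-based hiring]
{A martingale proof of the limit theorems for rank-based hiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

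\begin{abstract}
We give a short proof of Janson's limit theorems for the hiring problem with
rank-based strategies. It rests on one explicit martingale with a parameter.
Real values of the parameter give almost sure convergence and all limiting
moments for roughly linear strategies. Imaginary values give the mixing
central limit theorem for very selective strategies. No hypothesis is added
and no conclusion is weakened.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

In the \emph{hiring problem}, candidates with i.i.d., continuously
distributed values arrive one at a time, and each must be accepted or rejected
on the spot. Any number of them may be accepted, and one asks how a given
strategy performs. The basic quantities are the number $M_n$ of acceptances
among the first $n$ candidates, and the time $N_m$ of the $m$-th acceptance.

The problem goes back to Preater \cite{Preater} and owes its name to Broder
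et al.\ \cite{Broder}. Strategies that use only ranks were analysed by
Krieger, Pollak and Samuel-Cahn \cite{KPS}, Archibald and Mart\'inez
\cite{AM}, Gaither and Ward \cite{GW}, Helmi and Panholzer \cite{HP}, and
Helmi, Mart\'inez and Panholzer \cite{HMP}. General limit theorems were then
found by Janson \cite{Janson}. Our purpose is to give a simpler proof of them.

As in \cite{KPS,Janson}, a strategy is specified by integers $r(m)$ with
\begin{equation}\label{r}
 r(0)=1,\qquad r(m+1)-r(m)\in\{0,1\}\quad(m\ge0).
\end{equation}
After $m$ acceptances, a candidate is accepted if she beats the $r(m)$-th best
of those accepted so far; when $r(m)=m+1$ she is accepted in any case.
Examples are `hiring above the median', with $r(m)=\floor{m/2}+1$, and
`the $\alpha$-percentile rule', with $r(m)=\ceil{\alpha m}$ for $m\ge1$. Put
\begin{equation}\label{hsigma}
 h(m):=\sum_{k=1}^m\frac1{r(k)},\qquad
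 \sigma_m^2:=\sum_{k=1}^m\frac1{r(k)^2}.
\end{equation}
Following \cite{Janson}, we call $r(m)$ \emph{large} if $\sigma_m$ is bounded,
and \emph{small} if $\sigma_m\to\infty$.

The first theorem is \cite[Theorem 1.2]{Janson}. We state it under the weaker
hypothesis used in Section~5 of that paper, which holds in particular when
$r(m)=\alpha m+O(1)$.

\begin{theorem}[Janson]\label{T1}
Let $0<\alpha\le1$, and suppose that the series
\begin{equation}\label{rho}
 \rho:=\sum_{k=1}^\infty\Bigl(\frac1{r(k)}-\frac1{\alpha k}\Bigr)
\end{equation}
converges absolutely. Then
\begin{equation}\label{W}
 M_n/n^\alpha\asto W:=e^{(\alpha-1)\gamma-\alpha\rho-\alpha}\,e^{-\alpha Z},
\end{equation}
where $\gamma$ is Euler's constant and $Z$ is the sum of independent centred
exponential variables in \eqref{Z}. Moreover, for every $s\ge0$,
\begin{equation}\label{mom}
 \frac{\E M_n^s}{n^{\alpha s}}\to\E W^s
 =\frac{\Gamma(s+1)}{\Gamma(\alpha s+2)}
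 \prod_{k=1}^\infty\frac{1+s/k}{1+\alpha s/r(k)}<\infty.
\end{equation}
\end{theorem}

The second is \cite[Theorem 1.3]{Janson}.

\begin{theorem}[Janson]\label{T2}
Suppose that $r(m)$ is small and regularly varying. Put
$\beta(m):=r(m)\sigma_m$, and let $\mu(n)$ be real numbers with
$h(\floor{\mu(n)})=\log n+O(1)$. Then
\begin{equation}\label{clt}
 \frac{M_n-\mu(n)}{\beta(\floor{\mu(n)})}\dto N(0,1),
\end{equation}
and the convergence is mixing.
\end{theorem}

Along the way we prove the other two main results of \cite{Janson}, which
describe $N_m$ without any regularity assumption; see Theorems \ref{Tlarge}
and~\ref{Tsmall}.

The proofs in \cite{Janson} write $N_m$ as a sum of geometric waiting times
with random parameters, pass to continuous time, and estimate the resulting
weighted sums. Moment convergence requires a further chain of bounds, and
\eqref{mom} comes from evaluating the moment generating function of $Z$.
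We replace all of this by the observation that
\begin{equation}\label{Lambda}
 \Lambda_n(u):=
 \prod_{k=0}^{M_n-1}\Bigl(1+\frac u{r(k)}\Bigr)\bigg/
 \prod_{j=1}^{n}\Bigl(1+\frac uj\Bigr)
\end{equation}
is a martingale. In Theorem~\ref{T1}, $\Lambda_n(\alpha s)$ is asymptotically
$(M_n/n^\alpha)^s$ divided by the constant in \eqref{mom}. Convergence, uniform
integrability and the moment formula thus come at once. For imaginary $u$,
stopping at $N_m$ gives the limiting characteristic function behind
Theorem~\ref{T2}. Two steps are adapted from \cite{Janson} and proved in full
below: Lemma~\ref{LY}, which serves only to express the limit through $Z$, and
the final passage from $N_m$ to $M_n$ in Section~\ref{Ssmall}.

The martingale has close relatives. For the percentile rule, \cite{KPS} shows
that $M_n/(n+1)^\alpha$ is a convergent submartingale, and a martingale when
$\alpha=1$. The process $M_n$ also has the law of the indegree of the first
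vertex in the preferential attachment model of Dereich and M\"orters
\cite{DM}. Their Lemma~2.1 uses the additive martingale $\Lambda_n'(0)$. It
gives a.s.\ convergence for large $r(m)$, and hence the existence of the limit
in \eqref{W}, and a functional central limit theorem on the scale $h$ for small
$r(m)$. It does not address the moments or the form of $W$. For affine rates,
the products in \eqref{Lambda} are the ratios of Gamma functions familiar from
random trees \cite{Mori} and the Chinese restaurant process
\cite[Chapter~3]{Pitman}. For general rates, the martingale property is a
discrete analogue of the classical product formula for the Laplace transform
of a passage time in a pure birth process. What we add is its use to obtain the
theorems above in full.

Section~\ref{Sgeneral} establishes the martingale property.
Sections \ref{Slarge} and~\ref{Slinear} treat large $r(m)$ and prove
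Theorem~\ref{T1}. Section~\ref{Ssmall}, which is independent of these two,
proves Theorem~\ref{T2}. Section~\ref{Sex} gives two examples.

\section{Notation}

$\Exp(a)$ is the exponential law with mean $1/a$, and
$H_n:=\sum_{j=1}^n1/j=\log n+\gamma+o(1)$.

Since only ranks matter, we take the values $X_1,X_2,\dots$ to be i.i.d.\
$\Exp(1)$. We let $\cF_n$ be the $\sigma$-field generated by the relative order
of $X_1,\dots,X_n$, and $\cF_\infty$ the one generated by all $\cF_n$. By
symmetry, $\cF_n$ is independent of the order statistics of $X_1,\dots,X_n$.
Also, given $\cF_n$, the rank of $X_{n+1}$ among $X_1,\dots,X_{n+1}$ is uniform
on $\{1,\dots,n+1\}$. Rank 1 means largest.

The sequence $r(m)$ is \emph{regularly varying} if, for some $\kappa$, we have
$r(\floor{\lambda m})/r(m)\to\lambda^\kappa$ for every $\lambda>0$.
Convergence in distribution is \emph{mixing} if it holds, with the same limit,
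conditionally on every event of positive probability; see \cite{AE}.

\section{A general martingale}\label{Sgeneral}

Let $Y_m$ be the threshold in force after $m$ acceptances, that is, the
$r(m)$-th largest among $0$ and the first $m$ accepted values. Just after the
next acceptance, exactly $r(m)$ accepted values exceed $Y_m$. Hence
\begin{equation}\label{update}
 Y_{m+1}=
 \begin{cases}
 Y_m,& r(m+1)=r(m)+1,\\
 \text{the least of these $r(m)$ values},& r(m+1)=r(m).
 \end{cases}
\end{equation}
So the threshold never falls, and every rejected value stays below it.
Therefore
\begin{equation}\label{order}
 Y_{M_n}\text{ is the $r(M_n)$-th largest of }0,X_1,\dots,X_n.
\end{equation}
Thus candidate $n+1$ is accepted exactly when her rank among the first $n+1$
is at most $r(M_n)$. It follows that $M_n$ is $\cF_n$-measurable and that, as
observed in \cite{KPS},
\begin{equation}\label{step}
 \P(M_{n+1}=M_n+1\mid\cF_n)=\frac{r(M_n)}{n+1}.
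\end{equation}
All records are accepted, so $M_1=1$ and $M_n\to\infty$ a.s.

Write $\Lambda_n(u)=P_{M_n}(u)/Q_n(u)$, where
\[
 P_m(u):=\prod_{k=0}^{m-1}\Bigl(1+\frac u{r(k)}\Bigr),\qquad
 Q_n(u):=\prod_{j=1}^n\Bigl(1+\frac uj\Bigr).
\]

\begin{lemma}\label{LM}
For every complex $u$ with $\operatorname{Re}u\ge0$, the sequence
$\Lambda_n(u)$, $n\ge0$, is a martingale with respect to $(\cF_n)$, with
mean~$1$.
\end{lemma}

\begin{proof}
An acceptance multiplies $P_{M_n}(u)$ by $1+u/r(M_n)$. Hence, by \eqref{step},
\[
 \E\bigl(P_{M_{n+1}}(u)\mid\cF_n\bigr)
 =P_{M_n}(u)\Bigl(1+\frac{r(M_n)}{n+1}\cdot\frac u{r(M_n)}\Bigr)
 =P_{M_n}(u)\,\frac{Q_{n+1}(u)}{Q_n(u)}.
\]
Finally, $\Lambda_0(u)=1$.
\end{proof}

\section{Large $r(m)$}\label{Slarge}

Let $D:=\{k\ge1:r(k)=r(k-1)\}$. By \eqref{update}, these are the steps at which
the threshold moves. The following lemma and its proof are those of
\cite[Lemmas 3.3--3.4]{Janson}.

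\begin{lemma}\label{LY}
The variables $E_k:=r(k)(Y_k-Y_{k-1})$, $k\in D$, are i.i.d.\ $\Exp(1)$.
\end{lemma}

\begin{proof}
At time $N_m$, list the $r(m)-1$ accepted values above $Y_m$ in order of
arrival. We show by induction that their excesses over $Y_m$ are i.i.d.\
$\Exp(1)$ and independent of $(Y_0,\dots,Y_m)$. For $m=0$ the list is empty.

By lack of memory, the next accepted value exceeds $Y_m$ by an $\Exp(1)$ amount
that is independent of the past. So we now have $r(m)$ such excesses. If
$m+1\notin D$, this is the claim for $m+1$. If $m+1\in D$, then $Y_{m+1}-Y_m$ is
their minimum, which is $\Exp(r(m))$ and independent of $(Y_0,\dots,Y_m)$.
By lack of memory again, the other $r(m)-1$ exceed the minimum by i.i.d.\
$\Exp(1)$ amounts, independent of $(Y_0,\dots,Y_{m+1})$. This proves the claim
and the lemma.
\end{proof}

Assume now that $r(m)$ is large; in particular $r(m)\to\infty$. The series
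\begin{equation}\label{Z}
 Z:=\sum_{k\in D}\frac{E_k-1}{r(k)}
\end{equation}
converges a.s., since its terms are independent and centred, with summable
variances. As $k$ runs through $\{1,\dots,m\}\setminus D$, the value $r(k)$
runs through $2,\dots,r(m)$. Hence $\E Y_m=h(m)-H_{r(m)}+1$. Since
$Y_m-\E Y_m\asto Z$, we get
\begin{equation}\label{Ylim}
 Y_m+\log r(m)-h(m)\asto Z+1-\gamma.
\end{equation}

\begin{theorem}\label{Tlarge}
If $r(m)$ is large, then
\begin{equation}\label{large}
 h(M_n)-\log n\asto\gamma-1-Z.
\end{equation}
In particular, taking $n=N_m$, we have $N_m/e^{h(m)+1-\gamma}\asto e^Z$.
\end{theorem}

\begin{proof}
Since $\sum_k r(k)^{-2}<\infty$, the difference $h(m)-\log P_m(1)$ has a finite
limit. The positive martingale $\Lambda_n(1)=P_{M_n}(1)/(n+1)$ converges a.s.
Thus $h(M_n)-\log n$ has an a.s.\ limit in $[-\infty,\infty)$, and it suffices
to prove \eqref{large} in probability.

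The variables $e^{-X_i}$ are uniform on $(0,1)$. For $1\le j\le n+1$, the
$j$-th smallest of $1,e^{-X_1},\dots,e^{-X_n}$ is independent of $\cF_n$, with
mean $j/(n+1)$ and variance
\[
 \frac{j(n+1-j)}{(n+1)^2(n+2)}\le\frac j{(n+1)^2}.
\]
Conditioning on $\cF_n$ and using \eqref{order}, we obtain
\[
 \E\biggl[\Bigl(\frac{(n+1)e^{-Y_{M_n}}}{r(M_n)}-1\Bigr)^2\biggr]
 \le\E\frac1{r(M_n)}\to0.
\]
Hence $Y_{M_n}+\log r(M_n)-\log n\pto0$. Now subtract \eqref{Ylim} with
$m=M_n$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.6]{Janson}, $N_m$ is normalized by $\sum_{k<m}e^{y_k}$,
where $y_k:=\E Y_k$. This is equivalent. Indeed,
$a_m:=r(m)e^{y_m}\sim e^{h(m)+1-\gamma}$, and $a_{m+1}-a_m$ equals either
$e^{y_m}$ or $r(m)(e^{1/r(m)}-1)e^{y_m}$. So $a_{m+1}-a_m\sim e^{y_m}\ge1$, and
summing gives $a_m\sim\sum_{k<m}e^{y_k}$.
\end{remark}

\section{Roughly linear rank thresholds}\label{Slinear}

The convergence and the moments in Theorem~\ref{T1} need only Lemma~\ref{LM}.
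Theorem~\ref{Tlarge} is used at the end, to identify the limit.

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $s>0$; the case $s=0$ is trivial. Let $\Pi(s)$ be the infinite product in
\eqref{mom}, and let $w(s):=\Gamma(s+1)\Pi(s)/\Gamma(\alpha s+2)$. The logarithm
of the $k$-th factor of $\Pi(s)$ is at most $\alpha s\,|1/r(k)-1/(\alpha k)|$ in
absolute value, so $0<\Pi(s)<\infty$.

Gauss's product formula says that $Q_n(u)\sim n^u/\Gamma(u+1)$. Hence
\begin{align*}
 \frac{m^s}{P_m(\alpha s)}
 &=\frac1{1+\alpha s}\cdot\frac{m^s}{Q_{m-1}(s)}
 \prod_{k=1}^{m-1}\frac{1+s/k}{1+\alpha s/r(k)}
 \to\frac{\Gamma(s+1)\Pi(s)}{1+\alpha s},\\
 \frac{Q_n(\alpha s)}{n^{\alpha s}}&\to\frac1{\Gamma(\alpha s+1)}.
\end{align*}
Both sequences are positive and have positive finite limits, whose product is
$w(s)$. Multiplying them, with $m=M_n$, we find for $n\ge1$ that
\begin{equation}\label{key}
 (M_n/n^\alpha)^s=\theta_n(s)\,\Lambda_n(\alpha s),
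 \qquad c_s\le\theta_n(s)\le C_s,\qquad\theta_n(s)\asto w(s),
\end{equation}
where $c_s$ and $C_s$ are positive constants.

The positive martingale $\Lambda_n(\alpha)$ converges a.s., so \eqref{key} with
$s=1$ shows that $M_n/n^\alpha$ has a finite a.s.\ limit $W$.
Taking expectations in \eqref{key} gives $\E(M_n/n^\alpha)^s\le C_s$ for every
$s$. By this bound at $2s$, the sequence $(M_n/n^\alpha)^s$ is bounded in $L^2$,
and by \eqref{key} so is $\Lambda_n(\alpha s)$. We may therefore take
expectations in their a.s.\ limits, and obtain
\[
 \E(M_n/n^\alpha)^s\to\E W^s,\qquad
 1=\E\Lambda_n(\alpha s)\to\E W^s/w(s).
\]
This is \eqref{mom}.

Finally, the absolute convergence of \eqref{rho} implies that $r(m)$ is large
and that $h(m)=\alpha^{-1}(\log m+\gamma)+\rho+o(1)$. Substituting this in
\eqref{large} and multiplying by $\alpha$ gives
$\log W=(\alpha-1)\gamma-\alpha\rho-\alpha-\alpha Z$.
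\end{proof}

\section{Small $r(m)$}\label{Ssmall}

The next theorem contains \cite[Theorem 7.5]{Janson}, where the centring is
$\E Y_m+\log r(m)=h(m)+O(1)$.

\begin{theorem}\label{Tsmall}
If $r(m)$ is small, then
\[
 \xi_m:=\frac{\log N_m-h(m)}{\sigma_m}\dto N(0,1),
\]
and the convergence is mixing.
\end{theorem}

\begin{proof}
Fix a real $t$ and an integer $K$, and put $u:=it/\sigma_m$. Let $m\ge K$ be so
large that $|u|\le1/2$. The constants in the $O$-terms below are deterministic
and depend only on $t$ and $K$. Expand the logarithm of each factor, using
$\sum_{k=1}^m r(k)^{-3}\le\sigma_m^2$. This gives
\begin{align*}
 \log P_m(u)&=uh(m)-\tfrac12u^2\sigma_m^2+O\bigl(|u|+|u|^3\sigma_m^2\bigr)
 =uh(m)+\tfrac12t^2+O(\sigma_m^{-1}),\\
 \log Q_n(u)&=uH_n+O(|u|^2)=u\log n+O(\sigma_m^{-1}),
\end{align*}
uniformly in $n\ge1$. Consequently,
\[
 \Lambda_{N_m}(u)=e^{t^2/2-it\xi_m}+O(\sigma_m^{-1}),\qquad
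 \Lambda_K(u)=1+O(\sigma_m^{-1}).
\]
Since $|Q_n(u)|\ge1$, the martingale is bounded by $(1+|u|)^m$ up to the
stopping time $N_m$, and $K\le N_m<\infty$ a.s. Optional stopping gives
$\E(\Lambda_{N_m}(u)\mid\cF_K)=\Lambda_K(u)$, and thus
\begin{equation}\label{chf}
 \E\bigl(e^{-it\xi_m}\mid\cF_K\bigr)=e^{-t^2/2}+O(\sigma_m^{-1}).
\end{equation}

Let $A$ be any event. Since $\xi_m$ is $\cF_\infty$-measurable, \eqref{chf}
yields
\[
 \limsup_{m\to\infty}
 \bigl|\E\bigl(\mathbf 1_Ae^{-it\xi_m}\bigr)-\P(A)e^{-t^2/2}\bigr|
 \le\E\bigl|\P(A\mid\cF_\infty)-\P(A\mid\cF_K)\bigr|.
\]
The right side tends to $0$ as $K\to\infty$, and the continuity theorem for
characteristic functions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $r$ is monotone and $r(2m)/r(m)\to2^\kappa$, we have
$r(m)=m^{\kappa+o(1)}$. As $r(m)$ is small, $\kappa\le1/2$. Hence
$\sigma_m^2\le m^{1-2\kappa+o(1)}$, and $\beta(m)\le m^{1/2+o(1)}=o(m)$.

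Fix a real $x$. Put $\ell:=\floor{\mu(n)}$, which tends to infinity, and
$m:=\ceil{\mu(n)+x\beta(\ell)}$. Then
\[
 m-\ell=x\,r(\ell)\sigma_\ell+O(1)=o(\ell).
\]
By regular variation and monotonicity, $r(k)\sim r(\ell)$ uniformly for $k$
between $\ell$ and $m$. Therefore
\[
 h(m)-h(\ell)=(1+o(1))\frac{m-\ell}{r(\ell)}=(x+o(1))\sigma_\ell.
\]
Moreover, $|\sigma_m^2-\sigma_\ell^2|\le|h(m)-h(\ell)|=O(\sigma_\ell)$, so
$\sigma_m\sim\sigma_\ell$. As $h(\ell)=\log n+O(1)$, it follows that
$(\log n-h(m))/\sigma_m\to-x$.

The events $\{M_n\ge m\}$ and $\{N_m\le n\}$ coincide. So for every event $A$
with $\P(A)>0$, Theorem~\ref{Tsmall} gives
\[
 \P\bigl(M_n\ge\mu(n)+x\beta(\ell)\mid A\bigr)
 =\P\Bigl(\xi_m\le\frac{\log n-h(m)}{\sigma_m}\Bigm|A\Bigr)\to\Phi(-x),
\]
where $\Phi$ is the standard normal distribution function.
\end{proof}

\section{Examples}\label{Sex}

In concrete cases the limit law can be read directly from the martingale.

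\begin{example}
For `hiring above the median', the sequence $r$ is $1,1,2,2,\dots$, so
$P_{2j}(u)=Q_j(u)^2$. For $u>0$, Gauss's formula gives
$\Lambda_n(u)\asto(W^2/4)^u/\Gamma(u+1)$. The limit has mean $1$ by
Section~\ref{Slinear}, so $W^2/4$ is $\Exp(1)$. This is the Rayleigh limit law
of \cite{HP}.
\end{example}

\begin{example}
For `the $\frac12$-percentile rule', the sequence is $1,1,1,2,2,\dots$, so
$P_{2j+1}(u)=(1+u)Q_j(u)^2$. The same argument gives
$\E(W^2/4)^u=\Gamma(u+1)/(u+1)$. In particular $\E W=2\sqrt\pi/3$, in agreement
with \cite{GW,HP,Janson}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AE}
D. J. Aldous and G. K. Eagleson,
On mixing and stability of limit theorems.
\emph{Ann. Probab.} \textbf{6} (1978), 325--331.

\bibitem{AM}
M. Archibald and C. Mart\'inez,
The hiring problem and permutations.
\emph{FPSAC 2009}, DMTCS Proceedings \textbf{AK} (2009).

\bibitem{Broder}
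A. Z. Broder, A. Kirsch, R. Kumar, M. Mitzenmacher, E. Upfal and
S. Vassilvitskii,
The hiring problem and Lake Wobegon strategies.
\emph{SIAM J. Comput.} \textbf{39} (2009), 1233--1255.

\bibitem{DM}
S. Dereich and P. M\"orters,
Random networks with sublinear preferential attachment: degree evolutions.
\emph{Electron. J. Probab.} \textbf{14} (2009), 1222--1267.
\texttt{arXiv:0807.4904}.

\bibitem{GW}
J. Gaither and M. D. Ward,
Analytic methods for select sets.
\emph{Probab. Engrg. Inform. Sci.} \textbf{26} (2012), 561--568.

\bibitem{HMP}
A. Helmi, C. Mart\'inez and A. Panholzer,
Analysis of the strategy ``hiring above the $m$-th best candidate''.
\emph{Algorithmica} \textbf{70} (2014), 267--300.

\bibitem{HP}
A. Helmi and A. Panholzer,
Analysis of the ``hiring above the median'' selection strategy for the hiring
problem.
\emph{Algorithmica} \textbf{66} (2013), 762--803.

\bibitem{Janson}
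S. Janson,
The hiring problem with rank-based strategies.
\emph{Electron. J. Probab.} \textbf{24} (2019), no.~125, 1--35.
Statement numbers refer to \texttt{arXiv:1809.03800v1}.

\bibitem{KPS}
A. M. Krieger, M. Pollak and E. Samuel-Cahn,
Select sets: rank and file.
\emph{Ann. Appl. Probab.} \textbf{17} (2007), 360--385.

\bibitem{Mori}
T. F. M\'ori,
The maximum degree of the Barab\'asi--Albert random tree.
\emph{Combin. Probab. Comput.} \textbf{14} (2005), 339--348.

\bibitem{Pitman}
J. Pitman,
\emph{Combinatorial Stochastic Processes}.
Lecture Notes in Math. \textbf{1875}, Springer, Berlin, 2006.

\bibitem{Preater}
J. Preater,
Sequential selection with a better-than-average rule.
\emph{Statist. Probab. Lett.} \textbf{50} (2000), 187--191.

\end{thebibliography}

\end{document}
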